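\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\title{The Approximation Ratio of Neighbor-Joining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neighbor-joining builds a phylogenetic tree by greedily decreasing its balanced
length, and neighbor-net extends it to a greedy method for the traveling salesman
problem. We determine how far the greedy tree can be from an optimal one. For every
metric on $n$ taxa, the balanced length of the neighbor-joining tree is $O(\log n)$
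times the minimum. This is best possible, even for a tree metric perturbed by one
split of vanishing relative weight. The logarithmic guarantee carries over to the
parsimony score of the neighbor-joining tree, and to the tour found by neighbor-net
with the balanced tree weighting. We also show that the minimum balanced length of a
metric can be approximated within a factor $1.59$ in polynomial time, improving the
factor $2$ of Fiorini and Joret, and that there is no approximation scheme unless
$\mathrm{P}=\mathrm{NP}$. We end with a constant guarantee for tree rearrangements
and a proof of a conjecture of Fiorini and Joret about cycles.
\end{abstract}

\maketitle

\section{Introduction}

The neighbor-joining algorithm of Saitou and Nei \cite{Saitou1987,Studier1988} has
been a standard method for building trees from distances for almost forty years. The
quantity it tries to minimize was identified much later. It is a greedy algorithm
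for the balanced length of Pauplin \cite{Desper2005,Gascuel2006,Pauplin2000}, which
is half the average length of the tours consistent with a tree \cite{Semple2004}.
Levy and Pachter \cite{Levy2011} extended this interpretation to the neighbor-net
algorithm of Bryant and Moulton \cite{Bryant2004}. They showed that neighbor-net can
be run as a greedy algorithm for the traveling salesman problem, and that with a tree
weighting it outputs the neighbor-joining tree together with a tour consistent with
it.

These results say what the algorithms aim for, but not how close they come. The known
guarantees for neighbor-joining \cite{Atteson1999,Mihaescu2009} concern inputs that
are close to a tree metric, and those for neighbor-net \cite{Levy2011} concern inputs
that are close to a circular decomposable metric. Eickmeyer, Huggins, Pachter and
Yoshida \cite{Eickmeyer2008} measured how often the neighbor-joining tree has minimum
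balanced length when there are at most eight taxa. The worst case is understood for
the classical greedy tour heuristics \cite{Brecklinghaus2015,Rosenkrantz1977}, and
has been studied for UPGMA \cite{Moulton2018}. To our knowledge, no approximation
guarantee for neighbor-joining on general metrics has been proved.

The closest earlier work is that of Fiorini and Joret \cite{Fiorini2012} on the
underlying optimization problem, {\em balanced minimum evolution}. They proved that
for arbitrary dissimilarity maps it is NP-hard to approximate within $c^n$ for some
$c>1$, so a hypothesis such as the triangle inequality is needed. For metrics they
proved NP-hardness and obtained a factor $2$ from a minimum spanning tree.
Catanzaro, Pesenti and Pisanu \cite{Catanzaro} give a guarantee that depends on the
range of the distances, but we know of no improvement of the factor $2$ for all
metrics.

Our main result is that the approximation ratio of neighbor-joining on metrics is
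$\Theta(\log n)$. The upper bound is proved in Section 2 (Theorem \ref{thm:upper}).
In Section 3 we show that balanced minimum evolution behaves like a Steiner tree
problem. This leads to an algorithm with ratio $1.59$ (Theorem \ref{thm:approx}),
and we also prove that ratios close to $1$ are NP-hard to achieve (Theorem
\ref{thm:hard}). In Section 4 we give the matching lower bound for neighbor-joining
(Theorem \ref{thm:lower}), using data with a single conflicting split. Section 5
contains the consequences for maximum parsimony, neighbor-net and local search.

\section{The mathematics}

Throughout, $X$ is a set of $n\geq 3$ taxa. A {\em dissimilarity map} is a symmetric
function $\delta:X\times X\rightarrow\mathbb{R}_{\geq 0}$ with $\delta(i,i)=0$. It is
a {\em metric} if it satisfies the triangle inequality; distinct taxa may be at
distance zero. A {\em tree on} $Y\subseteq X$ is an unrooted tree with leaf set $Y$
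whose other vertices have degree three. A {\em tour} is a circular ordering
$x_1,\ldots,x_n$ of $X$, and its length is $\sum_i\delta(x_i,x_{i+1})$, where
$x_{n+1}=x_1$. It is {\em consistent} with a tree if every split of the tree divides
it into two arcs.

\begin{defn}
The {\em balanced length} of a tree $T$ is
\[ l(T)=l(\delta,T)=\sum_{\{i,j\}}2^{1-p_{ij}}\delta(i,j), \]
where the sum is over pairs of leaves and $p_{ij}$ is the number of edges between $i$
and $j$. We write $\opt=\opt(\delta)$ for the minimum of $l(T)$ over all trees on
$X$, $\tau$ for the length of a shortest tour, and $\mst$ for the length of a minimum
spanning tree of $X$.
\end{defn}

\begin{thm}[\cite{Semple2004}]
\label{thm:tours}
The balanced length of $T$ is half the average length of the tours consistent with
$T$. In particular, $\mst\leq\tau\leq 2\,\opt$.
\end{thm}

We identify each taxon with the point mass on it, and extend $\delta$ to probability
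vectors on $X$ by
\[ \delta(\mu,\nu)=\sum_{i,j}\mu(i)\nu(j)\delta(i,j). \]
If $\delta$ is a metric, then averaging shows that
$\delta(\mu,\nu)\leq\delta(\mu,\xi)+\delta(\xi,\nu)$ and
$\delta(\mu,\nu)\leq\tau/2$ for all $\mu,\nu,\xi$. Note that $\delta(\mu,\mu)$ is
usually positive.

Root a tree $T$ on $X$ by subdividing an edge, and name each vertex by the set of
leaves below it, so that the root is $X$. Every vertex has a {\em balanced
weighting}. For a leaf it is the point mass, and for a vertex $U$ with children $A,B$
it is $\mu_U=\frac12(\mu_A+\mu_B)$. We write $A$ for $\mu_A$ in the arguments of
functions, and we set $d_U=\delta(A,B)$. Grouping the pairs of leaves by their last
common ancestor gives
\begin{equation}
\label{eq:length}
l(T)=\frac12\sum_U d_U+\frac12 d_X,
\end{equation}
where $U$ ranges over the $n-1$ internal vertices, including the root.

\begin{lemma}
\label{lem:self}
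For every rooted tree, $\displaystyle\sum_{A\neq X}\delta(A,A)\leq\frac23\sum_U d_U$.
\end{lemma}
{\bf Proof}: Let $D$ be the left side. If $U$ has children $A,B$, then
$\delta(U,U)=\frac14\delta(A,A)+\frac14\delta(B,B)+\frac12d_U$. Leaves contribute
nothing to $D$, so summing over $U$ gives
$D+\delta(X,X)=\frac14D+\frac12\sum_Ud_U$. \qed

\begin{defn}
{\em Neighbor-joining} starts from the partition $\CC$ of $X$ into singletons. While
$\CC$ has $m\geq2$ blocks, it selects two blocks $A,B$ that minimize
\[ Q(A,B)=(m-2)\delta(A,B)-\sum_{K\in\CC\setminus\{A\}}\delta(A,K)
-\sum_{K\in\CC\setminus\{B\}}\delta(B,K), \]
and replaces them by $U=A\cup B$, with $\mu_U=\frac12(\mu_A+\mu_B)$. Ties are broken
arbitrarily. The merges form a rooted tree, and suppressing the root gives a
{\em neighbor-joining tree}.
\end{defn}

Many descriptions also subtract $\frac12\delta(A,B)$ from all distances to the new
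block. This shifts all values of $Q$ at each later step by a common amount, so the
tree is the same.

\begin{thm}
\label{thm:upper}
Let $\delta$ be a metric on $n$ taxa and $T$ a neighbor-joining tree for $\delta$.
Then
\[ l(T)\leq 400\,\tau\ln n\leq (800\ln n)\,\opt. \]
\end{thm}

There are two obstacles to the usual analysis of greedy heuristics. The objects being
joined are averages of taxa, which need not lie near an optimal tour, and the row
sums in $Q$ change at every step. We use instead the fact that, seen from a fixed
point, the average of two blocks is no closer than the nearer of the two. We record
the logarithm of a corrected distance to the nearest block, and integrate it along an
optimal tour. An expensive merge raises this integral, while a change in the row sums
lowers it only slightly.

\medskip
{\bf Proof}: We may assume $\tau>0$. For the current partition $\CC$, with $m$
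blocks, define
\[ r(\mu)=\frac1m\sum_{K\in\CC}\delta(\mu,K),\qquad
\phi(\mu,\nu)=\delta(\mu,\nu)+r(\mu)-r(\nu). \]
Since $|r(\mu)-r(\nu)|\leq\delta(\mu,\nu)$, we have $0\leq\phi\leq2\delta$. Also
$\phi(\mu,\nu)\leq\phi(\mu,\xi)+\phi(\xi,\nu)$. In what follows, $C$ and $K$ range
over the current blocks.

\begin{lemma}
\label{lem:select}
If neighbor-joining selects $A$ and $B$, then
\[ \Big(1-\frac2m\Big)\delta(A,B)\leq
\frac12\min_{C\neq A}\phi(A,C)+\frac12\min_{C\neq B}\phi(B,C). \]
\end{lemma}
{\bf Proof}: For $C\neq A$, let
\[ Q'(A,C)=Q(A,C)+2\sum_{K\neq A}\delta(A,K)
=\sum_{K\neq A,C}\big(\delta(A,C)+\delta(A,K)-\delta(C,K)\big). \]
The last summand is non-negative for every $K$, including $K=A$ and $K=C$, and its
sum over all $K$ is $m\phi(A,C)$. By the selection rule,
$Q'(A,B)\leq Q'(A,C)\leq m\phi(A,C)$. The same holds with $A$ and $B$ exchanged, and
$Q'(A,B)+Q'(B,A)=2(m-2)\delta(A,B)$. \qed

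\medskip
Next we set up the integral. Put $\eta=\tau/n$ and
\[ \psi(\mu,\nu)=\phi(\mu,\nu)+\tfrac14\delta(\mu,\nu)+\eta. \]
The function $\psi$ is affine in each argument, and
\begin{equation}
\label{eq:range}
\eta+\tfrac14\delta(\mu,\nu)\leq\psi(\mu,\nu)\leq\eta+\tfrac98\tau\leq2n\eta .
\end{equation}
Fix a shortest tour $x_1,\ldots,x_n$. Let $y(s)$, $s\in\mathbb{R}/\tau\mathbb{Z}$, be
the closed path of probability vectors that moves linearly from $x_i$ to $x_{i+1}$ in
time $\delta(x_i,x_{i+1})$. (Steps of length zero cause no difficulty, because taxa
at distance zero have the same distances to everything.) For every $\nu$ the function
$s\mapsto\delta(y(s),\nu)$ is $1$-Lipschitz. Hence so is $s\mapsto r(y(s))$, and
$s\mapsto\psi(y(s),\nu)$ is $\frac94$-Lipschitz. Define
\[ M(s)=\min_{C\in\CC}\psi(y(s),C),\qquad \Phi=\int_0^\tau\ln M(s)\,ds. \]
By (\ref{eq:range}), $\Phi$ stays in a fixed interval of length $\tau\ln(2n)$.

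We divide each step of the algorithm into two stages. In the first stage, $A$ and $B$
are replaced by $U$ while $r$, and therefore $\psi$, is held fixed. Since
$\psi(\cdot,U)$ is the average of $\psi(\cdot,A)$ and $\psi(\cdot,B)$, no value
$M(s)$ decreases. Let $g_U\geq0$ be the increase of $\Phi$ in this stage. In the
second stage $r$ is updated.

\begin{lemma}
\label{lem:gain}
Just before $A$ and $B$ are merged into $U$, every taxon $x$ satisfies
\[ \min_{C\neq A}\psi(x,C)\leq\frac97\,\psi(x,A)+\frac{72}{7}\,g_U, \]
and the same holds with $B$ in place of $A$.
\end{lemma}
{\bf Proof}: Let $a=\psi(x,A)$ and $b=\min_{C\neq A}\psi(x,C)$. We may assume $b>a$,
and we parametrize the tour so that $y(0)=x$. Put $z=\frac12(a+b)$ and
$s_0=\frac49(z-a)$. By (\ref{eq:range}), $s_0\leq\tau/4$, so the interval
$[-s_0,s_0]$ does not wrap around the tour.

Let $|s|\leq s_0$ and $u=a+\frac94|s|$, so that $u\leq z$. By the Lipschitz bound,
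\[ \psi(y(s),A)\leq u\leq 2z-u\leq\psi(y(s),C)\qquad\mbox{for all }C\neq A. \]
Thus $M(s)=\psi(y(s),A)\leq u$ before the merge. After the first stage every block,
including $U$, has $\psi$-value at least $\frac12(\psi(y(s),A)+2z-u)$ at $y(s)$. So
$M(s)$ is multiplied by at least $\frac12+\frac{2z-u}{2u}=\frac zu$. Using
$\ln(z/u)\geq1-u/z$, we obtain
\[ g_U\geq\frac89\int_a^z\ln\frac zu\,du\geq\frac89\cdot\frac{(z-a)^2}{2z}
=\frac29\cdot\frac{(b-a)^2}{a+b}. \]
Finally, $\big(b-a-\frac14(a+b)\big)^2\geq0$ gives
$\frac{(b-a)^2}{a+b}\geq\frac{b-a}2-\frac{a+b}{16}=\frac{7b-9a}{16}$. Therefore
$72g_U\geq7b-9a$. \qed

\begin{lemma}
\label{lem:drift}
$\sum_Ug_U\leq9.7\,\tau\ln n$.
\end{lemma}
{\bf Proof}: Consider the second stage of the step from $m$ to $m-1$ blocks, and let
$r',\psi'$ be the updated functions. Since
$\delta(\cdot,A)+\delta(\cdot,B)=2\delta(\cdot,U)$, we have
$mr=(m-1)r'+\delta(\cdot,U)$, that is,
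\[ r-r'=\frac1m\big(\delta(\cdot,U)-r'\big). \]
Each of the functions $\delta(\cdot,U)$ and $r'$ differs by at most $\delta(\mu,\nu)$
between $\mu$ and $\nu$. Together with (\ref{eq:range}), this gives
\[ \psi(\mu,\nu)\leq\psi'(\mu,\nu)+\frac2m\delta(\mu,\nu)
\leq\Big(1+\frac8m\Big)\psi'(\mu,\nu). \]
Hence the second stage lowers $\Phi$ by at most $8\tau/m$. The total change of $\Phi$
over the run is at most $\tau\ln(2n)$, and $\sum_{m=2}^n1/m\leq\ln n$. So
$\sum_Ug_U\leq\tau\ln(2n)+8\tau\ln n\leq9.7\,\tau\ln n$. \qed

\medskip
We now finish the proof of the theorem. Suppose that $A$ and $B$ are merged into $U$
when there are $m$ blocks. For every taxon $x$, the triangle inequality for $\phi$,
the bound $\phi\leq\psi$ and Lemma \ref{lem:gain} give
\[ \min_{C\neq A}\phi(A,C)\leq\phi(A,x)+\frac97\psi(x,A)+\frac{72}7g_U. \]
Average this over $x$ with the weights $\mu_A$. The terms involving $r$ cancel, so
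$\phi(A,x)$ averages to $\delta(A,A)$ and $\psi(x,A)$ averages to
$\frac54\delta(A,A)+\eta$. Thus
\[ \min_{C\neq A}\phi(A,C)\leq\frac{73}{28}\delta(A,A)+\frac97\eta+\frac{72}7g_U, \]
and likewise for $B$. By Lemma \ref{lem:select} and the bound $d_U\leq\tau/2$,
\[ d_U\leq\frac{73}{56}\big(\delta(A,A)+\delta(B,B)\big)
+\frac\tau m+\frac97\eta+\frac{72}7g_U. \]
Let $W=\sum_Ud_U$, and sum over all merges. Every vertex other than the root occurs
exactly once as $A$ or $B$, so Lemmas \ref{lem:self} and \ref{lem:drift} give
\[ W\leq\frac{73}{84}W+\tau\ln n+\frac97\tau+\frac{72}7\cdot9.7\,\tau\ln n
\leq\frac{73}{84}W+103\,\tau\ln n. \]
Therefore $W\leq787\,\tau\ln n$. By (\ref{eq:length}),
$l(T)\leq W/2+\tau/4\leq400\,\tau\ln n$, and Theorem \ref{thm:tours} gives the second
inequality. \qed

\begin{remark}
The proof uses only that $B$ minimizes $Q(A,\cdot)$ and that $A$ minimizes
$Q(B,\cdot)$. Theorem \ref{thm:upper} therefore also holds for relaxed
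neighbor-joining \cite{Evans2006}, which may merge any such pair. We have not tried
to optimize the constant.
\end{remark}

\section{The computer science}

We now ask how well the balanced length of a metric can be minimized by any
polynomial algorithm. The plan is borrowed from the Steiner tree problem. We cut an
optimal tree into small pieces as Borchers and Du do \cite{Borchers1997}, optimize
over pieces with three leaves as Pr\"omel and Steger do \cite{Promel2000}, and
improve the result by greedy contractions in the manner of Zelikovsky and Karpinski
\cite{Karpinski1997,Zelikovsky1996}. These methods rely on a length that is a sum of
fixed edge costs, whereas the balanced length couples all pairs of leaves. The next
two lemmas show that trees can nevertheless be glued and cut.

For $Y\subseteq X$ with $|Y|\geq2$, let the {\em cost} $c(Y)$ be the minimum balanced
length of a tree on $Y$. A family of such sets is {\em connected} if it is a
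connected hypergraph with vertex set $X$. It is a {\em hypertree} if, in addition,
$\sum_Y(|Y|-1)=n-1$.

\begin{lemma}[Gluing]
\label{lem:glue}
Let $\delta$ be a metric. Given trees on the members of a connected family, one can
construct in polynomial time a tree on $X$ whose balanced length is at most the sum
of theirs.
\end{lemma}
{\bf Proof}: For a rooted tree $A$, let $I(A)$ be half the sum of $d_U$ over its
internal vertices. By (\ref{eq:length}), joining the roots of $A$ and $B$ by an edge
gives a tree of length $I(A)+I(B)+\delta(A,B)$. The tree in which $A$, $B$ and a leaf
$x$ meet at a vertex has length
\[ I(A)+I(B)+\tfrac12\big(\delta(A,B)+\delta(x,A)+\delta(x,B)\big). \]
By the triangle inequality this is at least $I(A)+I(B)+\delta(A,B)$, so deleting a
leaf does not increase the length. It is also at most
$\big(I(A)+\delta(x,A)\big)+\big(I(B)+\delta(x,B)\big)$. So two trees whose only
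common leaf is $x$ can be glued into a tree no longer than the two together.

Order the family so that each member meets the union of the earlier ones. Skip the
members that contain no new taxon. From each of the other trees after the first,
delete all but one of the old taxa, and glue it on. \qed

\medskip
For the edges of a minimum spanning tree, the lemma gives $\opt\leq\mst$, which is
the bound of \cite{Fiorini2012}.

To cut a rooted tree, let every internal vertex choose one of its children, uniformly
and independently. Let $x_A$ be the leaf reached from $A$ by following these choices.
Then $x_A$ has distribution $\mu_A$, and the leaves $x_A$ for pairwise disjoint sets
$A$ are independent. This is a random lifting of the kind used for tree alignment
\cite{Wang1997,Wang1996}. Suppose the internal vertices are partitioned into
connected {\em pieces}. An {\em exit} of a piece $P$ is a vertex outside $P$ whose
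parent is in $P$. Let $Y_P=\{x_A:A\mbox{ is an exit of }P\}$.

\begin{lemma}[Cutting]
\label{lem:cut}
The sets $Y_P$ form a hypertree. If $V$ is the top vertex of $P$, then
\[ \mathbb{E}\,c(Y_P)\leq\frac12\sum_{U\in P}d_U+\frac12d_V. \]
\end{lemma}
{\bf Proof}: Every leaf is an exit of some piece. If $V\neq X$, then $x_V$ lies both
in $Y_P$ and in the set belonging to the piece above $P$. So the family is connected,
and it is a hypertree because $|Y_P|=|P|+1$.

Replacing each exit $A$ by the leaf $x_A$ turns $P$ into a rooted tree on $Y_P$. In
this tree, the balanced weighting of a vertex $U$ is a random vector with expectation
$\mu_U$, and the weightings of two siblings are independent. Since $\delta$ is
bilinear, the expected distance between the children of $U$ is $d_U$. Now apply
(\ref{eq:length}). \qed

\begin{prop}
\label{prop:restricted}
For every integer $h\geq1$ there is a hypertree whose members have at most $2^h$
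elements and whose total cost is at most $(1+1/h)\,\opt$.
\end{prop}
{\bf Proof}: Root an optimal tree, choose $j\in\{1,\ldots,h\}$ uniformly, and start a
new piece at every internal vertex whose depth is congruent to $j$ modulo $h$. Each
piece has at most $h$ levels, and so at most $2^h$ exits. An internal vertex other
than the root is the top of a piece with probability $1/h$. By Lemma \ref{lem:cut}
and (\ref{eq:length}), the expected total cost is at most
$\opt+\frac1{2h}\sum_{U\neq X}d_U\leq(1+1/h)\,\opt$. \qed

\medskip
For hypertrees made of pairs and triples we need a second way of counting cost. A
metric on a triple $Y=\{x,y,z\}$ is realized by a star with three non-negative legs,
and $c(Y)$ is the sum of the legs. Let $\lambda(Y)$ be the length of a shortest leg,
say the one at $x$. Then $\lambda(Y)$ is at most half of each of the three distances.
The {\em frame} of $Y$ consists of the edges $xy$ and $xz$, and its length is
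$c(Y)+\lambda(Y)$. The frame of a pair is its one edge, and for a pair we set
$\lambda(Y)=0$.

\begin{defn}
For $0<q\leq1$, the {\em $q$-cost} of a pair or triple is
\[ c_q(Y)=q\,c(Y)+(q-q^2)\lambda(Y). \]
\end{defn}

This is the expected cost of what remains of $Y$ when each edge of the frame is kept
independently with probability $q$. Random deletions of this kind appear in the
analysis of Steiner trees in \cite{Byrka2013}.

\begin{prop}
\label{prop:triples}
For every metric and every rational $0<q\leq1$, one can find in polynomial time a
hypertree of pairs and triples whose $q$-cost is at most $(2q-q^2/3)\,\opt$.
\end{prop}
{\bf Proof}: Root an optimal tree and let $W'=\sum_{U\neq X}d_U$, so that
$\opt=d_X+W'/2$. The internal vertices form a tree of maximum degree at most three,
whose edges can be partitioned into three matchings. Give the edge above $A$ the
weight $d_A$, and take a matching of weight at least $W'/3$. Use its edges and the
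unmatched internal vertices as the pieces in Lemma \ref{lem:cut}.

A piece $\{U\}$ gives a pair of expected $q$-cost $qd_U$. A piece $\{U,A\}$, with $A$
a child of $U$, gives a triple $Y$ with $\mathbb{E}\,c(Y)\leq d_U+d_A/2$. The two
members of $Y$ below $A$ are at expected distance $d_A$, so
$\mathbb{E}\,\lambda(Y)\leq d_A/2$. Hence
$\mathbb{E}\,c_q(Y)\leq q(d_U+d_A)-q^2d_A/2$. The expected total is at most
\[ qd_X+(q-q^2/6)W'\leq(2q-q^2/3)\,\opt. \]

It remains to find a hypertree of minimum $q$-cost. We use the theorem of Iwata and
Kobayashi \cite{Iwata2017}: given weighted pairs of vectors over $\mathbb{F}_2$,
called lines, one can find in polynomial time a basis of minimum weight that is a
union of lines, or decide that there is none. For each $0\leq s<n$, take the direct
sum of the even-weight subspace of $\mathbb{F}_2^X$ and a space with basis
$f_1,\ldots,f_s$. A triple with frame $xy,xz$ gives the line $\{e_x+e_y,e_x+e_z\}$. A
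pair $\{x,y\}$ gives the $s$ lines $\{e_x+e_y,f_i\}$. Each line is weighted by the
corresponding $q$-cost. A family is a hypertree exactly when its frames together form
a spanning tree of $X$, with no edge repeated. So the bases that are unions of lines
describe the hypertrees with exactly $s$ pairs, and we take the best over all $s$.
\qed

\medskip
With $q=1$, this proposition and Lemma \ref{lem:glue} already give the ratio $5/3$.
A smaller $q$ leaves room to bring in larger sets.

\begin{thm}
\label{thm:approx}
There is a deterministic polynomial algorithm that, given a rational metric, outputs
a tree $T$ with $l(T)\leq1.59\,\opt$.
\end{thm}
{\bf Proof}: We may assume $\mst>0$. Fix a large integer $h$. Since
$\mst/2\leq\opt\leq\mst$, one of the numbers $\Lambda=(1+1/h)^i\,\mst/2$ with
$0\leq i\leq h+2$ satisfies
\begin{equation}
\label{eq:guess}
(1+1/h)\,\opt\leq\Lambda\leq(1+1/h)^2\,\opt.
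\end{equation}
We run the procedure below for each of them, discard any run that cannot continue,
and output the shortest tree found. It suffices to analyze a run satisfying
(\ref{eq:guess}).

Let $H$ be the hypertree given by Proposition \ref{prop:triples} for $q=5/8$. The
procedure maintains a family $\KK$ of subsets of $X$ and a set $F$ of frame edges of
$H$, such that $F$ becomes a spanning tree when each connected component of $\KK$ is
contracted to a point. Initially $\KK$ is empty and $F$ contains all frame edges. A
triple of $H$ is {\em intact} if both of its frame edges are in $F$. Let $a$ be the
total length of $F$, let $b$ be the sum of $\lambda(Y)$ over the intact triples, and
define
\[ f_q(F)=qa-q^2b,\qquad
\Gamma(F)=\min_{0<q\leq1}\big(\Lambda\ln(1/q)+f_q(F)\big). \]
Initially $f_q(F)$ is the $q$-cost of $H$. We will keep
$\Gamma(F)+\sum_{Y\in\KK}c(Y)$ from increasing.

The expression being minimized has derivative $(qa-2q^2b-\Lambda)/q$. Since
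$a\geq4b$, the numerator is nondecreasing on $[0,1]$. If $a-2b\leq\Lambda$, the
minimum is therefore at $q=1$, and we stop. In that case $\KK$, the intact triples
and the remaining edges of $F$ form a connected family of total cost
$\Gamma(F)+\sum_{Y\in\KK}c(Y)$, and we apply Lemma \ref{lem:glue}.

Otherwise the minimum is at the root $q\in(0,1)$ of $qa-2q^2b=\Lambda$. Give $e\in F$
the weight $w(e)=q\delta(e)-q^2\lambda(Y)$ if $e$ belongs to an intact triple $Y$,
and $w(e)=q\delta(e)$ if not. These weights are non-negative, $w(F)=\Lambda$, and
\begin{equation}
\label{eq:delete}
f_q(F)-f_q(F')\geq w(F\setminus F')\qquad\mbox{for every }F'\subseteq F.
\end{equation}
Indeed, for each triple that ceases to be intact, $q^2\lambda(Y)$ is subtracted once
on the left and at least once on the right.

View $F$ as a tree on the contracted vertex set. For $Y\subseteq X$, identify all the
vertices that $Y$ meets, let $F_Y\subseteq F$ be a spanning tree of minimum weight in
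the resulting graph, and put $\drop(Y)=w(F\setminus F_Y)$. The weight of a minimum
spanning tree of a connected graph is $\int_0^\infty(\kappa(\theta)-1)\,d\theta$,
where $\kappa(\theta)$ is the number of components formed by the edges of weight at
most $\theta$. Apply this to $F$, and let $\kappa_Y(\theta)$ be the number of those
components that $Y$ meets. Then
\[ \drop(Y)=\int_0^\infty(\kappa_Y(\theta)-1)\,d\theta. \]
Every connected family satisfies $\sum_Y(\kappa_Y(\theta)-1)\geq\kappa(\theta)-1$.
For the hypertree of Proposition \ref{prop:restricted} we conclude that
\[ \sum_Y\drop(Y)\geq w(F)=\Lambda\geq\sum_Yc(Y). \]
This remains true when the members with $\drop(Y)=0$ are omitted. So there is a set
$Y$ with $|Y|\leq2^h$, $\drop(Y)>0$ and $\drop(Y)\geq c(Y)$. We find one by
exhaustive search, add it to $\KK$, and replace $F$ by $F_Y$. By (\ref{eq:delete}),
\[ \Gamma(F_Y)\leq\Lambda\ln(1/q)+f_q(F_Y)\leq\Gamma(F)-c(Y), \]
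as required.

Each iteration removes an edge from $F$, so there are fewer than $n$ iterations. Each
takes polynomial time for fixed $h$: the value $\Gamma$ is never computed, and all
comparisons take place in the field $\mathbb{Q}(q)$, which has degree at most two.
The length of the output is at most the initial value of $\Gamma$. Taking $q=5/8$
there bounds it by
\[ \Big((1+1/h)^2\ln\frac85+\frac54-\frac{25}{192}\Big)\opt. \]
The factor tends to $1.5897\ldots$ as $h\rightarrow\infty$. \qed

\medskip
The exponent in the running time is very large, so Theorem \ref{thm:approx} is a
statement about approximability rather than a practical method. Some constant loss is
unavoidable.

\begin{thm}
\label{thm:hard}
There is an $\epsilon>0$ such that it is NP-hard to approximate $\opt$ within a
factor $1+\epsilon$, even for metrics in which distinct taxa are at distance $1$ or
$2$.
\end{thm}
{\bf Proof}: Call a family of sets {\em sparse} if any two members share at most one
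point, and any three pairwise intersecting members have a common point. A {\em cover}
of a family is a set of points that meets every member, and $\vc$ denotes the minimum
size of a cover. Our taxa will be the members of a sparse family $X$. Let
$\delta^*(x,y)$ be $1$ if $x\cap y=\emptyset$ and $0$ otherwise, and let
$\delta(x,y)=1+\delta^*(x,y)$ for $x\neq y$. Then $\delta$ is a metric, and
$\opt(\delta)=n/2+\opt(\delta^*)$ by Theorem \ref{thm:tours}.

\begin{lemma}
\label{lem:cover}
$(\vc(X)-2)/1200\leq\opt(\delta^*)\leq\vc(X)/2$.
\end{lemma}
{\bf Proof}: Partition $X$ into $\vc(X)$ groups, each with a common point, and choose
a tree in which every group forms a subtree. A consistent tour changes group at most
$\vc(X)$ times, and its other steps have length zero. This proves the upper bound.

For the lower bound, root any tree $T$, compute $d_U$ from $\delta^*$, and put
$l=l(\delta^*,T)$. By (\ref{eq:length}), at most $200l$ vertices have $d_U>0.01$.
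Call an internal vertex {\em clean} if it is not the root and both it and its parent
have $d\leq0.01$. At most $600l+1$ internal vertices are not clean.

Let $U$ be clean, with children $A,B$ and sibling $C$. Draw $x,y,z$ independently
from $\mu_A,\mu_B,\mu_C$. With probability at least $0.97$ they intersect pairwise,
and then they have a common point. Fix a value of $z$ for which the conditional
probability is at least $0.97$. For $u\in z$, let $\alpha_u$ and $\beta_u$ be the
probabilities that $u\in x$ and that $u\in y$. By sparseness $\sum\alpha_u\leq1$ and
$\sum\beta_u\leq1$, while $\sum\alpha_u\beta_u\geq0.97$. So some point has
$\alpha_u\geq0.97$, and then $\beta_u\geq0.94$. Call this point $u(U)$. The taxa
containing it have $\mu_U$-mass greater than $0.9$.

A leaf that is a child of $U$ has mass $\frac12$, so it contains $u(U)$. If the
parent $V$ of $U$ is also clean, then the taxa containing $u(V)$ have $\mu_U$-mass
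greater than $0.8$, and those containing both points have mass greater than $0.7$. No
single taxon has $\mu_U$-mass above $\frac12$, so sparseness forces $u(U)=u(V)$. We
thus obtain a cover with one point for each connected component of clean vertices and
one for each leaf whose parent is not clean. Each of these components and leaves
hangs from a vertex that is not clean, so $\vc(X)\leq2(600l+1)$. \qed

\medskip
We reduce from the following result of Dinur, Guruswami, Khot and Regev
\cite{Dinur2005}; for the degree bound see \cite[Section 2]{Guruswami2015}. For every
$k\geq4$ there is a $\Delta$ such that, for $k$-uniform hypergraphs $G$ with vertex
set $V$ and degrees at most $\Delta$, it is NP-hard to distinguish
$\vc(G)\leq2|V|/k$ from $\vc(G)\geq|V|/2$. We take $k=10^4$. We make $G$ sparse by a
deterministic version of the blow-up used in \cite{Guruswami2015}.

Color $V$ with a constant number $\chi$ of colors, so that the vertices in any edge,
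and in the union of any two intersecting edges, have distinct colors. For an integer
$N$, a {\em box} is a subset of $\{1,\ldots,\chi\}\times\{1,\ldots,N\}$ consisting of
at least $N/2$ points in each of $k$ colors. We claim that for some constant $N$ there
is a sparse family $Z$ of $k$-sets, each with $k$ distinct colors, such that every
box contains a member of $Z$. To see this, include each such $k$-set independently
with probability $2^{k+3}\chi N^{1-k}$. The expected number of members in a box is at
least $8\chi N$. There are at most $2^{\chi N}$ boxes, so by the Chernoff bound all
of them contain at least $N$ members with probability tending to one. A pair violating
sparseness spans at most $2k-2$ points, and a violating triple spans at most $3k-3$.
So the expected number of violations is bounded as $N\rightarrow\infty$. Deleting one
member from each violation proves the claim.

Let $\pi$ send $(v,i)\in V\times\{1,\ldots,N\}$ to $(\mbox{color of }v,\,i)$. Let $X$
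consist of the sets $\{(v,i_v):v\in e\}$, where $e$ is an edge of $G$, whose image
under $\pi$ is in $Z$. The map $\pi$ is injective on the union of any two or three
pairwise intersecting members of $X$, so $X$ is sparse. Taking all copies of the
vertices in a cover of $G$ gives a cover of $X$. Conversely, given a cover of $X$,
the vertices with more than $N/2$ copies in it form a cover of $G$, by the property
of boxes. Hence $\frac N2\vc(G)\leq\vc(X)\leq N\vc(G)$.

By Lemma \ref{lem:cover}, the two cases give $\opt(\delta^*)\leq N|V|/10000$ and, for
large $|V|$, $\opt(\delta^*)\geq N|V|/5000$. Since $\opt(\delta)\leq n=O(|V|)$, this
is a constant relative gap in $\opt(\delta)$. \qed

\section{The statistics}

Neighbor-joining recovers a tree when every distance is in error by less than half of
the shortest edge length \cite{Atteson1999}. Beyond this radius, one might hope that
the length of its tree stays close to optimal as long as the conflicting signal is a
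small part of the data. In this section we show that this fails, and that a single
conflicting split is enough to force the logarithm in Theorem \ref{thm:upper}.

For a split $S$ of $X$, let $\delta_S(x,y)$ be $1$ if $S$ separates $x$ and $y$, and
$0$ otherwise. A metric is {\em circular decomposable} if it is a non-negative
combination of metrics $\delta_S$ whose splits all divide one fixed tour into two
arcs.

\begin{thm}
\label{thm:lower}
Let $2\leq t\leq h$ be integers and let $n\geq50\cdot4^h$. There are a tree metric
$\delta_0$ on $n$ taxa, with total edge length at least $2^h$, and a split $S$, such
that
\[ \delta=\delta_0+2^t\delta_S \]
is circular decomposable with integer split weights, and every neighbor-joining tree
$T$ for $\delta$ satisfies
\[ l(T)\geq\frac{t-1}8\,\mst\geq\frac{t-1}8\,\opt. \]
\end{thm}
{\bf Proof}: Put $k=2^h$, $s_j=2^{j+1}-1$ and $L=s_0+\cdots+s_{h-1}$, so that
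$k\leq L\leq2k$. We place the taxa on the interval $[0,L]$. There are $k$
{\em middle} taxa, one at position $\sum_jb_js_j$ for each binary string
$b_{h-1}\cdots b_0$. The remaining taxa are {\em outer}. We put
$N=\lfloor(n-k)/2\rfloor\geq24k^2$ of them at $0$ and $N$ at $L$. If one is left
over, it also goes at $0$.

Let $\delta_0$ be the distance between positions, and let $S$ separate the middle
taxa from the outer taxa. Consider the tour that lists the outer taxa at $0$, the
middle taxa from left to right, and the outer taxa at $L$. All the splits involved
divide it into two arcs, so $\delta$ is circular decomposable. Read as a path, the
same list shows that $\mst\leq L+2\cdot2^t\leq4k$. All distances are at most $3k$.

Suppose that so far only middle taxa have been merged. Define $q(A,B)$ to be
$\delta(A,B)$ minus $2^t$ for each of $A,B$ that is a middle block. The distances
from a block to the first $2N$ outer taxa sum to $NL+2N\cdot2^t$ if the block is
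middle, and to $NL$ if it is outer. There are at most $2k$ other blocks. So each of
the three terms of $Q$ is determined up to an error of $2k\cdot3k$, and
\begin{equation}
\label{eq:approxQ}
\Big|\frac{Q(A,B)}{2N}+L-q(A,B)\Big|\leq\frac{18k^2}{2N}<\frac12.
\end{equation}
Note that $q(A,B)\geq0$ whenever $A$ or $B$ is outer.

A {\em $j$-block} is a set of $2^j$ middle taxa that agree in the digits
$b_j,\ldots,b_{h-1}$, with the uniform weighting. Two $j$-blocks are {\em siblings}
if their union is a $(j+1)$-block. List the $j$-blocks in binary order. If $b_i$ is
the highest digit that changes between two consecutive ones, then the mean position
increases by
\[ s_i-(s_j+\cdots+s_{i-1})=s_j+(i-j). \]
The case $j=0$ shows that the positions increase in binary order. So distinct
$j$-blocks occupy disjoint intervals, and their distance is the difference of their
means. Siblings are therefore at distance $s_j$, and any other two $j$-blocks are at
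distance at least $s_j+1$.

Now let $j<t$, and suppose that the current middle blocks are $j$-blocks and
$(j+1)$-blocks, with at least one $j$-block. Its sibling is then also present. For
sibling $j$-blocks we have $q=s_j-2^{t+1}\leq-1$. The distance between any other two
current middle blocks is an average of distances between $j$-blocks that are not
siblings. Thus every other pair of blocks has a value of $q$ that is larger by at
least $1$. By (\ref{eq:approxQ}), neighbor-joining merges two sibling $j$-blocks.

By induction it forms all $j$-blocks for $j=1,\ldots,t$, and (\ref{eq:length}) gives
\[ l(T)\geq\frac12\sum_{j=0}^{t-1}\frac k{2^{j+1}}\,s_j\geq\frac{k(t-1)}2. \]
Since $\opt\leq\mst\leq4k$, the theorem follows. \qed

\begin{cor}[Approximation ratio]
The worst-case ratio $l(T)/\opt$ of neighbor-joining over metrics on $n$ taxa is
$\Theta(\log n)$. This remains true for metrics obtained from a tree metric by adding
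one split whose weight is $O(n^{-1/4})$ times the length of the tree.
\end{cor}
{\bf Proof}: Combine Theorem \ref{thm:upper} with Theorem \ref{thm:lower} for
$h=\lfloor\log_4(n/50)\rfloor$ and $t=\lceil h/2\rceil$. \qed

\medskip
The example has an interpretation in terms of taxon sampling. The two heavily sampled
groups make the row sums nearly constant along the path between them, and the extra
split causes the taxa on that path to be joined first. On those taxa neighbor-joining
acts like average linkage clustering, and builds balanced subtrees where the data
describe a caterpillar.

\section{Applications}

We first transfer the guarantee to two other objectives. Suppose that $X$ lies in a
larger metric space. Let $\st(T)$ be the infimum of the total edge length of $T$ over
all placements of its internal vertices in that space. For aligned sequences under
the Hamming distance, $\st(T)$ is the parsimony score of $T$.

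\begin{lemma}
\label{lem:steiner}
We have $\st(T)\leq2l(T)$, and every tour consistent with $T$ has length at most
$2\,\st(T)$. In particular, $l(T)\leq\st(T)$.
\end{lemma}
{\bf Proof}: Root $T$ and place each vertex $U$ at the random leaf $x_U$ of Section
3. Of the two edges below $U$, one has length zero and the other has expected length
$d_U$. So $\st(T)\leq\sum_Ud_U\leq2l(T)$. A consistent tour is a shortcut of a walk
that traverses every edge of $T$ twice. The last claim follows from Theorem
\ref{thm:tours}. \qed

\begin{cor}
For any alignment of $n$ sequences, the neighbor-joining tree of the Hamming
distances has parsimony score at most $1600\ln n$ times the minimum. There are binary
alignments on which the ratio is $\Omega(\log n)$.
\end{cor}
{\bf Proof}: By Theorem \ref{thm:upper} and Lemma \ref{lem:steiner}, the score is at
most $800\,\tau\ln n$, and the score of every tree is at least $\tau/2$. The metric
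of Theorem \ref{thm:lower} is a sum of split metrics, so it is the Hamming distance
of a binary alignment. There the neighbor-joining tree has score at least $l(T)$,
while the minimum score is at most $\mst$. \qed

\medskip
Levy and Pachter \cite[Section 2]{Levy2011} proved that when the first selection step
of neighbor-net uses a tree weighting, the output tour is consistent with the
corresponding neighbor-joining tree. Their balanced tree weighting is the weighting
$\mu_U$ used here. Theorem \ref{thm:upper} and Lemma \ref{lem:steiner} therefore give
the following bound, which also covers their hybrid scheme.

\begin{cor}
On every metric, neighbor-net with the balanced tree weighting in its first selection
step outputs a tour of length at most $1600\,\tau\ln n$, whichever rule is used in
the second selection step.
\end{cor}

In practice a greedy tree is often improved by rearrangements \cite{Desper2002}. A
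{\em tree bisection and reconnection} (TBR) move deletes an edge, suppresses the
vertices of degree two, and joins the two resulting trees by a new edge in any way.
Applying such moves until none helps removes the logarithm.

\begin{prop}
If $\delta$ is a metric and no TBR move decreases $l(T)$, then
$l(T)\leq2\,\mst\leq4\,\opt$.
\end{prop}
{\bf Proof}: Let $T_1,T_2$ be the trees left by deleting an edge $e$, and put
$l_e=l(T)-l(T_1)-l(T_2)$, where a single leaf has length zero. Root $T$ on $e$, and
let $A,B$ be the children of the root. By (\ref{eq:length}),
$l_e=\delta(A,B)-\frac12d_A-\frac12d_B$, with $d=0$ at a leaf. These are Pauplin's
edge lengths, whose sum is $l(T)$ \cite{Desper2002,Pauplin2000}.

For leaves $x$ of $T_1$ and $y$ of $T_2$, gluing $T_1$, the edge $xy$ and $T_2$ as in
Lemma \ref{lem:glue} is a TBR move. Hence $l_e\leq\delta(x,y)$. Let $\kappa(\theta)$
be the number of components of the graph joining taxa at distance at most $\theta$.
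If $l_e>\theta$, then the split of $e$ divides none of these components. Such splits
are distinct and pairwise compatible, so there are at most $2(\kappa(\theta)-1)$ of
them. Integrating over $\theta\geq0$ gives $l(T)\leq2\,\mst$. \qed

\medskip
Fiorini and Joret \cite{Fiorini2012} conjectured that the lower bound
$\opt\geq\tau/2$ is asymptotically off by a factor of two for the shortest path
metric of a cycle. This follows from the cutting argument of Section 3.

\begin{cor}
For the shortest path metric of the $n$-cycle, $\opt/\tau\rightarrow1$ as
$n\rightarrow\infty$.
\end{cor}
{\bf Proof}: Here $\tau=n$ and $\opt\leq\mst=n-1$. Fix $h$ and take the hypertree of
Proposition \ref{prop:restricted}. By Theorem \ref{thm:tours}, a member $Y$ with
$c(Y)<n/2$ is visited by a closed walk of length at most $2c(Y)<n$. This walk misses
some edge of the cycle, so it uses each of its edges at least twice. Thus $Y$ lies in
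an arc with at most $c(Y)$ edges.

If two members have cost at least $n/2$, the total cost is at least $n$. Otherwise,
the arcs together with at most one set of at most $2^h$ taxa connect $X$, so the arcs
have at least $n-2^h$ edges. In both cases $(1+1/h)\,\opt\geq n-2^h$. Now let
$n\rightarrow\infty$ and then $h\rightarrow\infty$. \qed

\medskip
Two questions remain open. Our upper bound depends on the weighting of a new block
being the average of the two old ones. It therefore does not apply to neighbor-net
with the balanced TSP weighting of \cite{Levy2011}, or with the original weighting of
\cite{Bryant2004}, and we do not know the approximation ratios of those versions.
The other question is whether the factor $1.59$ can be lowered to the factor
$\ln4+\epsilon$ obtained for Steiner trees in \cite{Byrka2013}.

\begin{thebibliography}{99}

\bibitem{Atteson1999}
K~Atteson, \emph{The performance of neighbor-joining methods of phylogenetic
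reconstruction}, Algorithmica \textbf{25} (1999), 251--278.

\bibitem{Borchers1997}
A~Borchers and DZ~Du, \emph{The $k$-Steiner ratio in graphs}, SIAM Journal on
Computing \textbf{26} (1997), 857--869.

\bibitem{Brecklinghaus2015}
J~Brecklinghaus and S~Hougardy, \emph{The approximation ratio of the greedy algorithm
for the metric traveling salesman problem}, Operations Research Letters \textbf{43}
(2015), 259--261.

\bibitem{Bryant2004}
D~Bryant and V~Moulton, \emph{Neighbor-Net: an agglomerative method for the
construction of phylogenetic networks}, Molecular Biology and Evolution \textbf{21}
(2004), 255--265.

\bibitem{Byrka2013}
J~Byrka, F~Grandoni, T~Rothvo{\ss}, and L~Sanit\`a, \emph{Steiner tree approximation
via iterative randomized rounding}, Journal of the ACM \textbf{60} (2013), article 6.

\bibitem{Catanzaro}
D~Catanzaro, R~Pesenti, and F~Pisanu, \emph{A note on the approximability of the
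balanced minimum evolution problem}, CORE Reprint 3353, Universit\'e catholique de
Louvain.

\bibitem{Desper2002}
R~Desper and O~Gascuel, \emph{Fast and accurate phylogeny reconstruction algorithms
based on the minimum-evolution principle}, Journal of Computational Biology
\textbf{9} (2002), 687--705.

\bibitem{Desper2005}
R~Desper and O~Gascuel, \emph{The minimum evolution distance-based approach to
phylogenetic inference}, Mathematics of Evolution and Phylogeny (O~Gascuel, ed.),
Oxford University Press, 2005.

\bibitem{Dinur2005}
I~Dinur, V~Guruswami, S~Khot, and O~Regev, \emph{A new multilayered PCP and the
hardness of hypergraph vertex cover}, SIAM Journal on Computing \textbf{34} (2005),
1129--1146.

\bibitem{Eickmeyer2008}
K~Eickmeyer, P~Huggins, L~Pachter, and R~Yoshida, \emph{On the optimality of the
neighbor-joining algorithm}, Algorithms for Molecular Biology \textbf{3} (2008),
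article 5.

\bibitem{Evans2006}
J~Evans, L~Sheneman, and J~Foster, \emph{Relaxed neighbor joining: a fast
distance-based phylogenetic tree construction method}, Journal of Molecular Evolution
\textbf{62} (2006), 785--792.

\bibitem{Fiorini2012}
S~Fiorini and G~Joret, \emph{Approximating the balanced minimum evolution problem},
Operations Research Letters \textbf{40} (2012), 31--35; arXiv:1104.1080.

\bibitem{Gascuel2006}
O~Gascuel and M~Steel, \emph{Neighbor-joining revealed}, Molecular Biology and
Evolution \textbf{23} (2006), 1997--2000.

\bibitem{Guruswami2015}
V~Guruswami and E~Lee, \emph{Inapproximability of $H$-transversal/packing},
arXiv:1506.06302, 2015.

\bibitem{Iwata2017}
S~Iwata and Y~Kobayashi, \emph{A weighted linear matroid parity algorithm},
Proceedings of the 49th ACM Symposium on Theory of Computing, 2017, pp.~264--276;
full version arXiv:1905.13371.

\bibitem{Karpinski1997}
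M~Karpinski and A~Zelikovsky, \emph{New approximation algorithms for the Steiner tree
problems}, Journal of Combinatorial Optimization \textbf{1} (1997), 47--65.

\bibitem{Levy2011}
D~Levy and L~Pachter, \emph{The neighbor-net algorithm}, Advances in Applied
Mathematics \textbf{47} (2011), 240--258; arXiv:math/0702515.

\bibitem{Mihaescu2009}
R~Mihaescu, D~Levy, and L~Pachter, \emph{Why neighbor-joining works}, Algorithmica
\textbf{54} (2009), 1--24.

\bibitem{Moulton2018}
V~Moulton, A~Spillner, and T~Wu, \emph{UPGMA and the normalized equidistant minimum
evolution problem}, Theoretical Computer Science (2018); arXiv:1704.00497.

\bibitem{Pauplin2000}
Y~Pauplin, \emph{Direct calculation of a tree length using a distance matrix},
Journal of Molecular Evolution \textbf{51} (2000), 41--47.

\bibitem{Promel2000}
HJ~Pr\"omel and A~Steger, \emph{A new approximation algorithm for the Steiner tree
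problem with performance ratio $5/3$}, Journal of Algorithms \textbf{36} (2000),
89--101.

\bibitem{Rosenkrantz1977}
DJ~Rosenkrantz, RE~Stearns, and PM~Lewis, \emph{An analysis of several heuristics for
the traveling salesman problem}, SIAM Journal on Computing \textbf{6} (1977),
563--581.

\bibitem{Saitou1987}
N~Saitou and M~Nei, \emph{The neighbor-joining method: a new method for
reconstructing phylogenetic trees}, Molecular Biology and Evolution \textbf{4}
(1987), 406--425.

\bibitem{Semple2004}
C~Semple and M~Steel, \emph{Cyclic permutations and evolutionary trees}, Advances in
Applied Mathematics \textbf{32} (2004), 669--680.

\bibitem{Studier1988}
JA~Studier and KJ~Keppler, \emph{A note on the neighbor-joining algorithm of Saitou
and Nei}, Molecular Biology and Evolution \textbf{5} (1988), 729--731.

\bibitem{Wang1997}
L~Wang and D~Gusfield, \emph{Improved approximation algorithms for tree alignment},
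Journal of Algorithms \textbf{25} (1997), 255--273.

\bibitem{Wang1996}
L~Wang, T~Jiang, and EL~Lawler, \emph{Approximation algorithms for tree alignment
with a given phylogeny}, Algorithmica \textbf{16} (1996), 302--315.

\bibitem{Zelikovsky1996}
A~Zelikovsky, \emph{Better approximation bounds for the network and Euclidean Steiner
tree problems}, Technical Report CS-96-06, University of Virginia, 1996.

\end{thebibliography}

\end{document}
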